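\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
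\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Leb}{Leb}

\title[Fast differentiation beyond hyperbolicity]{Fast differentiation of chaos that is hyperbolic modulo noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Ni's fast response formula from uniformly hyperbolic attractors to random maps that are hyperbolic modulo noise. This means that no nonzero bounded adjoint solution is orthogonal to the noise at every step. The noise may be absent, degenerate, or confined to the region where hyperbolicity fails, and the map need not be invertible.

With no mixing assumption, we prove that there are finitely many physical measures, and that they are $C^1$ in the parameter on an open dense set. Their derivative is computed by one forward and one backward recursion along Lebesgue almost every orbit, with error $O(\sqrt{\log N/N})$ in $L^4$ after $N$ steps. The formula combines the path-perturbation, divergence and kernel-differentiation methods, as Ni proposed. Our hypothesis is necessary for the bounded splitting behind the formula, and the open dense set cannot be improved. The theorem applies to H\'enon maps, standard maps and coupled map lattices with noise only in the critical regions.
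\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results of the paper}\label{s:main}

The linear response is the derivative of a long-time average with respect to a parameter of the dynamics. The main theorem of Ni \cite{Ni}, the fast response formula, computes it by a recursion along one orbit. That theorem concerns a mixing Axiom A attractor of a $C^3$ diffeomorphism, an orbit typical for the SRB measure, and the exact unstable subspace.

The serious restriction is uniform hyperbolicity. To get past it, Ni proposed the `triad' program \cite[Section 6.3]{Ni}, \cite{NiKD}: add noise only where hyperbolicity fails, and find a single formula combining the path-perturbation, divergence and kernel-differentiation methods. We give such a formula and prove that it converges.

Consider
\[
 x_{n+1}=f_\gamma(x_n,\omega_n),\qquad x_n\in\R^M,\quad \omega_n\in\R^m,
\]
where the $\omega_n$ are independent with density $p$, and $\gamma$ ranges over an open interval. The deterministic case is $m=0$. Manifolds are covered by embedding (Section~\ref{s:hyp}). We fix $0<\alpha\le1$ and assume the following throughout.
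\begin{itemize}
\item[(A1)] The map $\gamma\mapsto f_\gamma$ is continuous into $C^{2,\alpha}$ and $C^1$ into $C^{1,\alpha}$. The observable $\Phi$ is in $C^{1,\alpha}$. These norms are global, which a cutoff arranges.
\item[(A2)] The density $p$ has compact support $\Omega$, and $p^{1/4}\in C^{1,\alpha}$.
\item[(A3)] There is a bounded open set $U$ with $f_\gamma(\overline U\times\Omega)\subset U$.
\end{itemize}
Write $\delta=\partial/\partial\gamma$ and
\[
 z_n=(x_n,\omega_n),\qquad J_n=(A_n\ \ B_n)=(D_xf\ \ D_\omega f)(z_n),\qquad X_n=\delta f(z_n).
\]
An \emph{orbit} is a sequence in $\overline U\times\Omega$ with $x_{n+1}=f(z_n)$.

\begin{definition}[hyperbolicity modulo noise]
The system satisfies (H) if, on every orbit indexed by $\Z$ or by $\N=\{0,1,\dots\}$, the only bounded solution of
\begin{equation}\label{e:H}
 \xi_{n-1}=A_n^T\xi_n,\qquad B_n^T\xi_n=0
\end{equation}
is zero. For orbits indexed by $\N$ we require $\xi_{-1}=0$.
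\end{definition}

A hyperbolic attractor satisfies (H) because of the first equation, and nondegenerate noise gives (H) because of the second. Proposition~\ref{p:H} shows that (H) holds exactly when every bounded forcing splits as
\begin{equation}\label{e:split}
 X_n=v_{n+1}-A_nv_n-B_nw_n ,
\end{equation}
with a bounded perturbation $v$ of the path and a bounded perturbation $w$ of the noise.

Here is the formula, on an orbit of $N$ steps. Start from $R_{-1}=0$, $\eta_{-1}=0$, and solve forward
\begin{equation}\label{e:fwd}
 \Sigma_n=\diag(I-R_{n-1},I_m),\quad R_n=(I+J_n\Sigma_nJ_n^T)^{-1},\quad \eta_n=R_n(X_n+A_n\eta_{n-1}).
\end{equation}
Start from $\lambda_N=0$, $G_N=0$, and solve backward to $n=0$
\begin{equation}\label{e:bwd}
 \lambda_n=\eta_n+R_nA_{n+1}^T\lambda_{n+1},\qquad G_n=R_n+R_nA_{n+1}^TG_{n+1}A_{n+1}R_n .
\end{equation}
With $\lambda_{-1}=0$, put $V_n=(v_n,w_n)=(\lambda_{n-1}-A_n^T\lambda_n,\,-B_n^T\lambda_n)$. Second derivatives enter through
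\begin{equation}\label{e:second}
 \dot J_n=D^2f(z_n)[V_n,\cdot\,]+DX_n,\qquad H_n=\sum_{j=1}^M\lambda_n^j\,D^2f^j(z_n),
\end{equation}
where $D$ differentiates in $z_n$. Define
\begin{equation}\label{e:div}
\begin{split}
 \dv_n&=-\Tr(\Sigma_nJ_n^TG_n\dot J_n)-\Tr\big((\Sigma_n-\Sigma_nJ_n^TG_nJ_n\Sigma_n)H_n\big),\\
 s_n&=\dv_n+\,w_n\cdot\nabla\log p(\omega_n).
\end{split}
\end{equation}
Let $\Phi_n=\Phi(x_n)$, let $\overline\Phi$ be the mean of $\Phi_0,\dots,\Phi_{N-1}$, and let $I_n=[n-W,n+W)\cap[0,N)$. The estimator is
\[
 FR_{N,W}=\frac1N\sum_{n=0}^{N-1}\big(\nabla\Phi(x_n)\cdot v_n+\psi_ns_n\big),
 \qquad \psi_n=\sum_{l\in I_n}(\Phi_l-\overline\Phi).
\]

On a bi-infinite orbit, $V_n$ and $\dv_n$ converge as both ends of the computation recede (Lemma~\ref{l:local}). For a stationary measure $\rho$, we also write $\rho(\cdot)$ for the expectation over the stationary bi-infinite process.

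\begin{theorem}[fast response formula under (H)]\label{t:main}
Assume (H) for every $\gamma$.
\begin{enumerate}
\item For each $\gamma$ there are finitely many ergodic stationary measures, the physical measures, with the following property. For Lebesgue almost every $x_0\in U$ and almost every noise, the empirical measures converge to one of them, and each occurs with positive probability. Each physical measure is the average of a cycle of mutually singular components, which are mixing for an iterate.

\item Let $d(\gamma)$ be the total number of components, and let $q$ be the least common multiple of the cycle lengths. Call $\gamma$ \emph{regular} if $d$ is constant near it. The regular parameters form an open dense set, which contains every parameter with $d=1$. Near a regular parameter, the physical measures can be labelled so that each $\rho(\Phi)$ is $C^1$ in $\gamma$, and
\begin{equation}\label{e:main}
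 \delta\rho(\Phi)=\rho(\nabla\Phi\cdot v_0)+\lim_{W\to\infty,\ q\mid W}\Big(\rho(\psi\dv_0)+\rho(\psi\,w_0\cdot\nabla\log p)\Big),
\end{equation}
where $\psi=\sum_{-W\le l<W}(\Phi_l-\rho(\Phi))$.

\item Let $\gamma$ be regular, and let $\rho$ be the physical measure selected by the orbit. Suppose $x_0$ has a Lipschitz density vanishing outside $U$. Then there are $C$ and $\tau<1$ such that, for all positive multiples $W\le N$ of $q$,
\[
 \|FR_{N,W}-\delta\rho(\Phi)\|_{L^4}\le C\big(\tau^W+\sqrt{W/N}\big).
\]
If $q\mid W_N$, $W_N\to\infty$ and $\sum_N(W_N/N)^2<\infty$, then $FR_{N,W_N}\to\delta\rho(\Phi)$ for Lebesgue almost every $x_0\in U$ and almost every noise.
\end{enumerate}
\end{theorem}

\begin{remark*}
(1) The three terms of \eqref{e:main} are the path, divergence and kernel contributions.
(2) Taking $W$ to be a large multiple of $\log N$ gives the error $O(\sqrt{\log N/N})$.
(3) Condition (H) is open, so for a local statement it suffices to check it at one parameter.
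\end{remark*}

The proof has four steps.
\begin{enumerate}
\item Solve \eqref{e:split} by least squares, and show that the solution is exponentially local in time (Section~\ref{s:prep}).
\item Regard this solution as a vector field on the space of sequences. Use its flow to transport orbits, and compute its divergence recursively (Section~\ref{s:ibp}).
\item Apply the same transport to small kicks, and deduce decay of correlations (Section~\ref{s:decay}).
\item Pass to long orbits and bound the sampling error (Section~\ref{s:proof}).
\end{enumerate}

Section~\ref{s:alg} counts the tangent solutions needed. Under the assumptions of \cite{Ni}, formula \eqref{e:main} reduces to the shadowing and unstable contributions of that paper. In that case the recursions can be run with any number $k\ge u$ of randomly initialized tangent solutions, where $u$ is the unstable dimension. Section~\ref{s:ex} gives non-hyperbolic examples. It also shows that any closed nowhere dense set can be the set of non-regular parameters.

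\subsection{Literature review}

Linear response for hyperbolic attractors is due to Ruelle \cite{Ru97}; see also \cite{GL}. After \cite{Ni}, Ni and Tong \cite{NT} found an adjoint formula for the unstable divergence. The space-split algorithm of Chandramoorthy and Wang \cite{CW} is another recursion along one orbit. Chandramoorthy and J\'ez\'equel \cite{CJ} justified it for $C^{2+}$ Anosov diffeomorphisms, with error estimates, and sketched the case of attractors. All these results use an invariant hyperbolic splitting.

For random systems, linear response follows from a spectral gap or from a regularizing noise; see \cite{HaMa,GG}. With nondegenerate noise, finiteness of physical measures and their bifurcations are studied in \cite{Ar,ZH}. Degenerate perturbations of Anosov maps are studied in \cite{Ya}. The formulas closest to ours are Ni's path-kernel and divergence-kernel formulas \cite{NiPK,NiDK}. They need no hyperbolicity, but they divide by the noise amplitude. Under (H), there need not be an invariant splitting, and the noise may vanish on an open set containing a horseshoe. We know no earlier proof of linear response in this generality.

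Several of our tools are borrowed. Without noise, Proposition~\ref{p:H} is close to Ma\~n\'e's characterization of Axiom A with strong transversality \cite{Ma}. Solving \eqref{e:split} by least squares extends least squares shadowing \cite{WHB}. Shifting part of a variation onto the noise goes back to Bismut \cite{Bi}, and Hairer and Mattingly \cite{HM} used it for degenerate noise. The recursions \eqref{e:fwd} and \eqref{e:bwd} are a form of Kalman smoothing \cite{RTS}. The decay of inverses of band matrices is from \cite{DMS}. Section~\ref{s:decay} uses a cluster expansion in the spirit of \cite{BK}, and a signed analogue of Nummelin splitting \cite{Nu}. The sampling error is estimated as for spectral density estimators \cite{Br}.

\section{Preparations}\label{s:prep}

All arguments are local in the parameter. We assume (H) at $\gamma=0$ and work in a small neighborhood of $0$. Constants $C$ and rates $\theta,\tau<1$ may change from line to line. They never depend on $N$ or $W$.

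\subsection{The least squares operator}

Let $z\in(\R^{M+m})^\Z$ be any sequence, not necessarily an orbit. With $\pi=(I\ \ 0)$, define
\[
 (LV)_n=\pi V_{n+1}-J_nV_n,\qquad (L^*\xi)_n=\pi^T\xi_{n-1}-J_n^T\xi_n .
\]
Then \eqref{e:split} reads $LV=X$, and \eqref{e:H} reads $L^*\xi=0$.

Let $\Gamma$ be the graph of $f_0$ over $\overline U\times\Omega$. For $r>0$, take a smooth function $0\le\chi\le1$ which is $0$ within distance $r/2$ of $\Gamma$ and $1$ at distance at least $r$. Put
\[
 \chi_n=\chi(z_n,x_{n+1}),\qquad S=LL^*+\diag(\chi_nI).
\]

\begin{lemma}[coercivity]\label{l:coer}
There are $r,c,c'>0$ such that $c\le S\le c'$ on $\ell^2(\Z,\R^M)$, for every $z$ and every $|\gamma|\le r$.
\end{lemma}

\begin{proof}
The upper bound is clear. Call $n$ bad if $\dist((z_n,x_{n+1}),\Gamma)\ge r$. We claim that, for some small $r$, all $|\gamma|\le r$, all $z$ and all bounded $\xi$,
\begin{equation}\label{e:sup}
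 r\|\xi\|_\infty\le\|L^*\xi\|_\infty+\sup_{n\text{ bad}}|\xi_n|.
\end{equation}
Otherwise, take counterexamples with $r\to0$, shifted and scaled so that $\|\xi\|_\infty=1$ and $|\xi_0|\ge1/2$. Along a diagonal subsequence, all $\xi_n$ and $J_n$ converge, and for each $n$ either $n$ is eventually bad or $(z_n,x_{n+1})$ converges to a point of $\Gamma$.

The limit $\xi$ satisfies \eqref{e:H} with the limit matrices, and it vanishes at bad indices. Since $\xi_n=0$ implies $\xi_l=0$ for $l\le n$, no $n\ge0$ is bad. If no index is bad, we contradict (H) on $\Z$. Otherwise we contradict (H) on the half-line after the last bad index. This proves \eqref{e:sup}.

Apply \eqref{e:sup} to $(e^{-a|n-j|}\xi_n)_n$, where $e^a-1=r/2$. Commuting the exponential factor with $L^*$ costs at most half of the left side. Hence
\[
 \frac r2|\xi_j|\le2\sup_ne^{-a|n-j|}\big(|(L^*\xi)_n|^2+\chi_n|\xi_n|^2\big)^{1/2}.
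\]
Squaring and summing over $j$ gives $\|\xi\|_2^2\le C\ip{S\xi,\xi}$.
\end{proof}

For a finite sequence $(z_0,\dots,z_N)$, we keep the rows $0\le n<N$ of $L$. The resulting $S$ is a compression of the infinite one, so it has the same bounds. It is block tridiagonal, and
\begin{equation}\label{e:neumann}
 S^{-1}=\frac1{c'}\sum_{k\ge0}(I-S/c')^k,\qquad \|I-S/c'\|\le1-c/c'.
\end{equation}
In particular $|(S^{-1})_{nl}|\le C\theta^{|n-l|}$, so $S^{-1}$ is uniformly bounded on $\ell^\infty$.

\begin{proposition}[the hypothesis is necessary and sufficient]\label{p:H}
Condition (H) is open in $\gamma$. It holds if and only if there is $C$ such that, on every finite orbit and for every sequence $X$, equation \eqref{e:split} has a solution with $\|V\|_\infty\le C\|X\|_\infty$.
\end{proposition}

\begin{proof}
For small $\gamma$, an orbit of $f_\gamma$ has no bad index, so openness follows from \eqref{e:sup}. In the half-line case we extend $\xi$ by zero. If (H) holds, then $V=L^*S^{-1}X$ is a solution with the stated bound.

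Conversely, suppose that such solutions exist. By compactness they exist on infinite orbits too. Let $\xi$ be a bounded solution of \eqref{e:H}, and choose $|X_n|\le1$ with $\xi_n\cdot X_n=|\xi_n|$. Then
\[
 \sum_{n=a}^b|\xi_n|=\xi_b\cdot v_{b+1}-\xi_{a-1}\cdot v_a .
\]
The right side is bounded, so $\xi$ is summable. Hence the right side tends to zero as $[a,b]$ exhausts the orbit, and $\xi=0$.
\end{proof}

\subsection{Locality in time}

We use two kinds of forcing: $X_n=\delta f(z_n)$, and constant \emph{kicks} $X_n=y_n$ with $|y_n|\le1$. For any sequence $z$, define $\lambda=S^{-1}X$ and $V=L^*\lambda$. Define $\dot J_n$ and $H_n$ by \eqref{e:second}, and put
\begin{equation}\label{e:div2}
 \dv_n=\Tr\big((L^*S^{-1})_{nn}\dot J_n\big)-\Tr\big((I-L^*S^{-1}L)_{nn}H_n\big).
\end{equation}
Entries with an index out of range are zero, so $\dv_N=0$. Lemma~\ref{l:fast} shows that on orbits these are the quantities of Section~\ref{s:main}.

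Let $\|\cdot\|_\alpha$ be the supremum plus the $\alpha$-H\"older constant for the distance $\max_n|z_n-z_n'|$. Let $\partial(n)=\min(n,N-n)$. A family $g_n$, defined for all $N$ and $0\le n\le N$, is \emph{quasi-local} if $g_n=\sum_{k\ge0}g_{n,k}$, where
\begin{itemize}
\item $g_{n,k}$ depends only on the $z_l$ with $|l-n|\le k$, and $\|g_{n,k}\|_\alpha\le C\theta^k$;
\item for $k<\partial(n)$, it is a function of $(z_{n-k},\dots,z_{n+k})$ that does not depend on $n$ or $N$.
\end{itemize}
The second property also defines $g_n$ on bi-infinite sequences. Sums, products and unit shifts of quasi-local families are quasi-local.

\begin{lemma}[locality]\label{l:local}
The families $V_n$ and $\dv_n$ are quasi-local, uniformly in $\gamma$. For kicks, they are quasi-local in the joint variable $(z,y)$, and for $V_n$ one may take $\alpha=1$.
\end{lemma}

\begin{proof}
Row $n$ of $(I-S/c')^k$ has at most $2k+1$ nonzero blocks. It depends only on the $z_l$ with $|l-n|\le k+1$, and the ends do not affect it when $k+1<\partial(n)$. The map $z\mapsto S$ is Lipschitz for the operator norm. So this row and its Lipschitz constant are $O((k+1)(1-c/c')^{k-1})$.

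By \eqref{e:neumann}, the vectors $\lambda_n$ and the blocks of $S^{-1}$ on and next to the diagonal are quasi-local. Both $V_n$ and $\dv_n$ are polynomials in these and in $J_n$, $D^2f(z_n)$ and $DX_n$. For kicks, all the ingredients of $V_n$ are Lipschitz.
\end{proof}

\section{Integration by parts on the space of orbits}\label{s:ibp}

Let $\cO$ be the open set of sequences $(z_0,\dots,z_N)$ for which every $(z_n,x_{n+1})$ has distance less than $r/2$ from $\Gamma$. On $\cO$ we have $S=LL^*$ and $LV=X$. For small $\gamma$, the set $\cO$ contains all orbits.

\subsection{Fast formula of the divergence}

\begin{lemma}[recursions for the divergence]\label{l:fast}
On $\cO$ we have $\dv_n=\Tr(\partial V_n/\partial z_n)$. Moreover, $V_n$ and $\dv_n$ are given by \eqref{e:fwd}--\eqref{e:div}, and $G_n=(S^{-1})_{nn}$.
\end{lemma}

\begin{proof}
Vary $z_n$ in a direction $\zeta$, and denote the derivative by a prime. Differentiating $V=L^*\lambda$ and $LV=X$, and eliminating $\lambda'$, gives
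\[
 V'=L^*S^{-1}(X'-L'V)+(I-L^*S^{-1}L)L'^*\lambda .
\]
The sequences $X'-L'V$ and $L'^*\lambda$ are supported at $n$, with values $\dot J_n\zeta$ and $-H_n\zeta$. Taking the trace in $\zeta$ gives \eqref{e:div2}.

The equation $S\lambda=X$ is
\[
 -A_n\lambda_{n-1}+(I+J_nJ_n^T)\lambda_n-A_{n+1}^T\lambda_{n+1}=X_n .
\]
Inductively, substitute $\lambda_{n-1}=\eta_{n-1}+R_{n-1}A_n^T\lambda_n$. The coefficient of $\lambda_n$ becomes $I+J_n\Sigma_nJ_n^T\ge I$. This gives \eqref{e:fwd} and the first recursion in \eqref{e:bwd}.

Apply this elimination to right sides supported at $n$. It gives
\begin{equation}\label{e:blocks}
\begin{split}
 (S^{-1})_{l,n}&=R_lA_{l+1}^T(S^{-1})_{l+1,n}\quad\text{for } l<n,\\
 (S^{-1})_{nn}&=R_n+R_nA_{n+1}^T(S^{-1})_{n+1,n}.
\end{split}
\end{equation}
Since $S^{-1}$ is symmetric, its diagonal blocks satisfy the recursion for $G_n$.

Finally, put $Z=\pi^TR_{n-1}\pi=I-\Sigma_n$ and $T=J_n^TG_nJ_n$. By \eqref{e:blocks},
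\begin{align*}
 (L^*S^{-1})_{nn}&=\pi^T(S^{-1})_{n-1,n}-J_n^TG_n=-\Sigma_nJ_n^TG_n,\\
 (L^*S^{-1}L)_{nn}&=(Z+ZTZ)-ZT-TZ+T=I-\Sigma_n+\Sigma_nT\Sigma_n .
\end{align*}
These identities turn \eqref{e:div2} into \eqref{e:div}.
\end{proof}

\subsection{Transporting orbits}

Fix a small $\eps>0$. Deform the $n$-th map in one of two ways:
\[
 f_{t,n}=f_{\gamma+t}\quad(|t|\le\eps),\qquad\text{or}\qquad f_{t,n}=f_\gamma+ty_n\quad(0\le t\le1,\ \|y\|_\infty\le\eps).
\]
Put $F_t(z)_n=x_{n+1}-f_{t,n}(z_n)$. Let $\Leb_t$ be the measure $dx_0\,d\omega_0\cdots d\omega_N$ on $\{F_t=0\}$. Let $\Theta_t$ be the flow of the bounded $C^1$ vector field $V$ associated with the maps $f_{t,n}$ and the forcing $\partial_tf_{t,n}$.

\begin{lemma}[transport]\label{l:transport}
Let $|\gamma|$ and $\eps$ be small, independently of $N$. Let $Y$ be a continuous function of $z$ that vanishes unless $x_0\in\overline U$ and all $\omega_n\in\Omega$. Then
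\[
 \int Y\,d\Leb_t=\int Y(\Theta_tz)\prod_{n=0}^N\exp\Big(\int_0^t\dv_n(\Theta_{t'}z)\,dt'\Big)\,d\Leb_0(z).
\]
\end{lemma}

\begin{proof}
We have $DF_t=L$ and $\partial_tF_t=-X$. So $F_t\circ\Theta_t$ is constant along every trajectory that stays in $\cO$.

The flow moves each coordinate by at most $C\eps$. Take a point of some $\{F_t=0\}$ whose $x_0$ and $\omega_n$ are within $C\eps$ of $\overline U$ and $\Omega$. By (A3) and compactness, $x_n\in U$ for all $n\ge1$. Hence the trajectories through all nearby points stay in $\cO$. Only such points contribute to either integral.

The map $z\mapsto(x_0,\omega,F_t(z))$ is a volume-preserving diffeomorphism. In these coordinates, $\Theta_t$ preserves the last block. Therefore its restriction to $\{F_0=0\}$ has Jacobian $\det D\Theta_t$. Liouville's formula and Lemma~\ref{l:fast} finish the proof.
\end{proof}

Let $x_0$ have a smooth density $h$ vanishing outside $U$, and let $\Psi$ be a $C^1$ function of $(z_0,\dots,z_N)$. Apply the lemma to $Y=\Psi\,h(x_0)\prod_np(\omega_n)$, and differentiate at $t=0$. This gives
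\begin{equation}\label{e:finite}
 \delta\,\E[\Psi]=\E[D\Psi\cdot V+\Psi\,\mathbf s],\qquad
 \mathbf s=v_0\cdot\nabla\log h(x_0)+\sum_{n<N}s_n .
\end{equation}
The right side is continuous in $\gamma$. A nonnegative smooth function with compact support satisfies $|\nabla h|^2\le Ch$, so $\nabla\log h\in L^2(h)$. By (A2), $\nabla\log p\in L^4(p)$. Thus $\|\mathbf s\|_{L^2}\le CN$.

\section{Decay of correlations}\label{s:decay}

To let $N\to\infty$ in \eqref{e:finite}, we need decay of correlations. We first show that subtracting a small multiple of a mollifier at every step makes the dynamics decay exponentially. What has been subtracted is compact, and this gives a spectral decomposition.

\subsection{Removing low frequencies}

Let $\cL$ be the transfer operator on finite signed measures on $\overline U$:
\[
 \ip{\cL\mu,\phi}=\iint\phi(f(x,\omega))\,p(\omega)\,d\omega\,d\mu(x).
\]
Let $\cB$ be the Banach space of Lipschitz functions on $\R^M$ vanishing outside $U$. We regard them as densities.

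A \emph{weight} on a set of times is a product $Y$ of two things: a function $Y_0$ of finitely many $z_n$, and at most four scores $\partial_i\log p(\omega_n)$. All the times involved must lie in the given set. We put $\|Y\|=\|Y_0\|_\alpha$ and require this to be finite.

Given $h\in\cB$ and a weight $Y^-$ on $[0,a)$, we define a \emph{past measure} and its size by
\[
 \ip{\mu,\varphi}=\int h(x)\,\E_x[Y^-\varphi(x_a)]\,dx,\qquad[\mu]=\|h\|_\cB\|Y^-\|.
\]
Given a weight $Y^+$ on $[0,\infty)$, we define a \emph{future function} and its size by $\phi(x)=\E_x[Y^+]$ and $[\phi]=\|Y^+\|$. The total variation of $\mu$ is at most $C[\mu]$. The function $\phi$ is continuous and bounded by $C[\phi]$.

Let $K$ be a smooth probability density supported in the ball of radius $\eps$, and let $0<\beta<1$. Define
\[
 \cK\mu=\beta\,K*\mu,\qquad\cD=I-\cK .
\]

\begin{lemma}[decay without low frequencies]\label{l:high}
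One can choose $\beta$ and $\eps$ so that, for some $\kappa<1$ and uniformly in $\gamma$,
\[
 |\ip{(\cD\cL)^k\mu,\phi}|\le C\kappa^k[\mu][\phi]
\]
for every past measure $\mu$, every future function $\phi$ and every $k\ge0$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Put $b=a+k$, shift $Y^+$ to start at time $b$, and take $N$ larger than all the times involved. Multiply each $p(\omega_n)$ by the scores at time $n$, and call the result $p_n(\omega_n)$. By (A2), the $p_n$ are uniformly H\"older and supported in $\Omega$. At most eight of them differ from $p$.

Insert kicks $y=(y_a,\dots,y_{b-1})$, and let $\Theta^y_t$ be the corresponding flow. Let $\nu$ be the Dirac mass at $0$ minus $\beta K\,dy$. By Lemma~\ref{l:transport},
\begin{equation}\label{e:kicks}
 \ip{(\cD\cL)^k\mu,\phi}=\iint g_-(y)\,g_+(y)\prod_{n=0}^Ng_n(y)\;\nu^{\otimes k}(dy)\,d\Leb_0(z),
\end{equation}
where
\begin{gather*}
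 g_-(y)=(hY_0^-)(\Theta_1^yz),\qquad g_+(y)=Y_0^+(\Theta_1^yz),\\
 g_n(y)=p_n\big(\omega_n(\Theta_1^yz)\big)\exp\int_0^1\dv_n(\Theta_t^yz,y)\,dt .
\end{gather*}

\emph{Dependence on distant kicks.}
Fix $z$. Suppose that $y$ and $y'$ differ only on a set $\Lambda$, and put $\ell_n=\dist(n,\Lambda)$. With $\theta$ from Lemma~\ref{l:local}, let
\[
 e(t)=\max_n\theta^{-\ell_n/2}\,|(\Theta_t^yz)_n-(\Theta_t^{y'}z)_n|.
\]
By that lemma, the two values of $V_n$ differ by at most
\[
 C\sum_{j\ge0}\theta^j\theta^{(\ell_n-j)/2}(e(t)+\eps)\le C\theta^{\ell_n/2}(e(t)+\eps).
\]
Gronwall's inequality gives $e(t)\le C\eps$. The same sum with exponent $\alpha$ shows that the two values of $\dv_n$ differ by at most $C\eps^\alpha\vartheta^{\ell_n}$, where $\vartheta=\theta^{\alpha/2}$.

\emph{Expansion.}
Let $y^{n,j}$ be $y$ with all kicks at distance at least $j$ from $n$ set to zero. Put $g_n^0=g_n(0)=p_n(\omega_n)$, and $g_n^j=g_n(y^{n,j})-g_n(y^{n,j-1})$ for $j\ge1$. Then $g_n=\sum_jg_n^j$, and $g_n^j$ depends on at most $2j$ kicks. Expand $g_-$ about time $a$ and $g_+$ about time $b$ in the same way.

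Let $U'$ and $\Omega'$ be the unit neighborhoods of $U$ and $\Omega$. The estimates above give
\[
 |g_-^j|\le C[\mu]\vartheta^j1_{U'}(x_0),\qquad|g_+^j|\le C[\phi]\vartheta^j,\qquad
 |g_n^j|\le C\eps^\alpha\vartheta^j1_{\Omega'}(\omega_n),
\]
the last for $j\ge1$. Also $g_n^j=0$ for $1\le j\le\dist(n,[a,b))$.

The measure $\nu$ has mass $1-\beta$ and total variation $1+\beta$. So, if a function depends on at most $j$ kicks, its integral against $\nu^{\otimes k}$ is bounded by its supremum norm times
\[
 (1-\beta)^k\Big(\frac{1+\beta}{1-\beta}\Big)^j .
\]
Choose $\beta$ with $\vartheta(\frac{1+\beta}{1-\beta})^2\le\sqrt\vartheta$. Multiply out the product in \eqref{e:kicks}, bound each term in this way, and sum the geometric series. The inner integral is at most
\[
 C[\mu][\phi](1-\beta)^k\,1_{U'}(x_0)\prod_{n=0}^N\Big(|p_n(\omega_n)|+C\eps^\alpha\vartheta^{\dist(n,[a,b))/2}1_{\Omega'}(\omega_n)\Big).
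\]
Integrating in $x_0$ and $\omega$ gives $C[\mu][\phi]\big((1-\beta)e^{C\eps^\alpha}\big)^k$, with $C$ independent of $\eps$. Now choose $\eps$ small.
\end{proof}

\subsection{Spectral decomposition}

\begin{proposition}[spectral decomposition]\label{p:spec}
For each $\gamma$ there are mutually singular probability measures $\rho^1,\dots,\rho^d$, permuted by $\cL$, with the following properties. Let $\cE$ be their span, and let $q$ be the order of the permutation.
\begin{enumerate}
\item For each past measure $\mu$ there is $\cP\mu\in\cE$ such that, for every future function $\phi$,
\begin{equation}\label{e:decay}
 |\ip{\cL^n(\mu-\cP\mu),\phi}|\le C\tau^n[\mu][\phi].
\end{equation}
The map $\cP$ is positive and preserves mass. The measures $\cL^l\cP h$, with $l\ge0$ and $h\in\cB$, span $\cE$.
\item If $\mu\ll\rho^i$ is a finite signed measure, then $\cL^{qn}\mu\to\mu(1)\rho^i$ weakly.
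\item The function $d(\gamma)$ is upper semicontinuous. Near a regular parameter, $C$ and $\tau$ are uniform, and the $\rho^i$ can be labelled to be weakly continuous, with a constant permutation.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{A renewal operator.}
Put $\cN_j=\cK\cL(\cD\cL)^j$. By induction,
\begin{equation}\label{e:renew}
 \cL^n=(\cD\cL)^n+\sum_{j<n}\cL^{n-1-j}\cN_j .
\end{equation}
Apply Lemma~\ref{l:high} with the weights $K(x-f(z_0))$ and their derivatives in $x$. This gives $\|\cN_j\mu\|_{C^2}\le C\kappa^j[\mu]$. Since $\eps$ is small, $\cN_j\mu$ is supported in $U$.

Fix $\kappa<\kappa_1<1$. Let $\cX$ be the space of sequences $\mathbf h=(h_0,h_1,\dots)$ in the complexification of $\cB$, with norm $\sum_j\kappa_1^j\|h_j\|_\cB$. Define
\[
 \cT\mathbf h=\Big(\sum_j\cN_jh_j,\ h_0,\ h_1,\ \dots\Big),\qquad\Pi\mathbf h=\sum_j(\cD\cL)^jh_j .
\]
By Lemma~\ref{l:high}, $\Pi\mathbf h$ is a functional on future functions, bounded by $C\|\mathbf h\|[\phi]$. Directly from the definitions,
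\begin{equation}\label{e:inter}
 \Pi\cT=\cL\Pi,\qquad(\cT\mathbf h)_0=\cK\cL\Pi\mathbf h .
\end{equation}

The first row of $\cT$ is bounded into $C^2$, hence compact into $\cB$. The rest of $\cT$ is a shift of norm $\kappa_1$. So the essential spectral radius is at most $\kappa_1$. Let $\cQ$ be the finite rank spectral projection for the eigenvalues of modulus at least $1$. Then $\|\cT^n(I-\cQ)\|\le C\tau^n$.

If $\mathbf h$ is finitely supported, then by \eqref{e:renew} $\Pi\mathbf h$ is a finite sum of measures $\cL^lh$ with $h\in\cB$. By \eqref{e:inter}, $\cT^n\mathbf h$ is then bounded. Such $\mathbf h$ are dense, so their images under $\cQ$ fill $\cQ\cX$. Hence $\cT$ is diagonalizable on $\cQ\cX$, with eigenvalues of modulus $1$.

Choose $n_k\to\infty$ with $\cT^{n_k}\to\cQ$. For finitely supported $\mathbf h$, we get that $\Pi\cQ\mathbf h=\lim\cL^{n_k}\Pi\mathbf h$ is a finite measure. If $\Pi\mathbf h=0$, then by \eqref{e:inter} the powers of $\cT$ only shift $\mathbf h$, so $\cT^n\mathbf h\to0$. Thus $\Pi$ is injective on $\cQ\cX$. Let $\cE$ be the space of real measures in $\Pi\cQ\cX$. It has dimension $d=\rank\cQ$, and $\cL^{n_k}\to I$ on it. In particular, $\cL$ is an isometry of $\cE$ for total variation.

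For $h\in\cB$, put $\cP h=\Pi\cQ(h,0,0,\dots)$. Then \eqref{e:decay} holds for $h$, and the measures $\cL^l\cP h$ span $\cE$. For a past measure $\mu$, put $\cP\mu=\sum_j(\cL|_\cE)^{-1-j}\cP\cN_j\mu$. Then \eqref{e:decay} follows from \eqref{e:renew} and Lemma~\ref{l:high}.

\emph{The components.}
Let $\cM$ be the space of finite signed measures $\mu$ such that $\cL^n(\mu-\cP\mu)\to0$ weakly for some $\cP\mu\in\cE$. Necessarily $\cP\mu=\lim\cL^{n_k}\mu$. So $\cP$ is positive, preserves mass, and does not increase total variation. Hence $\cM$ is closed in total variation. Since $\cE$ is finite-dimensional, \eqref{e:decay} passes to weak limits of past measures of bounded size, and these limits lie in $\cM$.

Let $\nu\in\cE$, and let $g$ be Lipschitz. Then $g\nu$ is a finite sum of weak limits of the past measures $g\cL^{n_k+l}h$, which have bounded size. So $g\nu\in\cM$. By closedness, $\cM$ contains every measure that is absolutely continuous with respect to $|\nu|$.

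In particular, $\cP|\nu|\ge|\cP\nu|=|\nu|$. The masses are equal, so $|\nu|\in\cE$. Thus $\cE$ is a finite-dimensional vector lattice of measures, and it has a basis of mutually singular probability measures $\rho^i$. On $\cE$, both $\cL$ and its inverse $\lim\cL^{n_k-1}$ preserve the set of probability measures. So they permute its extreme points $\rho^i$.

If $|\mu|\le C\rho^i$, then $|\cP\mu|\le C\rho^i$, and therefore $\cP\mu=\mu(1)\rho^i$. By density, this proves (2).

\emph{Dependence on the parameter.}
Each $\cN_j$ has a kernel that depends continuously on $\gamma$, together with its derivatives in the output variable. Since $\kappa<\kappa_1$, the operator $\cT$ is norm continuous in $\gamma$.

Fix $\gamma_0$, and a circle of radius $\tau<1$ that separates the eigenvalues of modulus $1$ from the rest of the spectrum at $\gamma_0$. For nearby $\gamma$, the spectral projection outside this circle has rank $d(\gamma_0)$, and the powers of $\cT$ on the complement are uniformly $O(\tau^n)$. Hence $d(\gamma)\le d(\gamma_0)$. In case of equality this projection is $\cQ$, and \eqref{e:decay} is uniform.

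Suppose now that $\gamma_0$ is regular. Choose $d$ measures $\cL^l\cP h$ that form a basis of $\cE$ at $\gamma_0$. They are weakly continuous in $\gamma$, being uniform limits of $\cL^{l+d!n}h$ on Lipschitz functions. So they remain a basis, and the change of basis to $(\rho^i)$ is bounded in both directions. Therefore any weak limit of $(\rho^1,\dots,\rho^d)$, as $\gamma\to\gamma_0$, is a basis of $\cE$ at $\gamma_0$ consisting of probability measures.

For Lipschitz $g$, the measure $g\rho^i$ is now a bounded combination of weak limits of past measures of bounded size. So, for Lipschitz $\phi$,
\[
 |\ip{\cL^{d!n}(g\rho^i),\phi}-\rho^i(g)\rho^i(\phi)|\le C_{g,\phi}\tau^n ,
\]
uniformly in $\gamma$. This passes to the limit $\gamma\to\gamma_0$. By (2), it fails for any nontrivial convex combination of the components at $\gamma_0$. So every limit is a reordering of those components. The same holds at all nearby parameters, which proves (3).
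\end{proof}

An upper semicontinuous function with values in the positive integers is constant near any point where it attains its minimum on an open interval. So the regular parameters are open and dense, and they include all parameters with $d=1$.

\subsection{Conditioning on a component}

Let $\PP$ be the law of the orbit when $x_0$ has a probability density $h\in\cB$. Let $\bE^i$ be the expectation for the bi-infinite chain in which $x_{qn}$ has law $\rho^i$ for every $n\in\Z$.

\begin{lemma}[factorization]\label{l:factor}
There is a decomposition $\PP=\sum_i\PP^i$ into nonnegative measures, where the mass of $\PP^i$ is the coefficient of $\rho^i$ in $\cP h$. Write $\E^i$ for integration against $\PP^i$. For weights $Y^-$ on $[0,a)$ and $Y^+$ on $[b,\infty)$, with $a\le b$,
\begin{equation}\label{e:factor}
 |\E^i[Y^-Y^+]-\E^i[Y^-]\,\bE^i[Y^+]|\le C\tau^{b-a}\|Y^-\|\|Y^+\|.
\end{equation}
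For Lipschitz $\varphi$ and $0\le l<q$,
\begin{equation}\label{e:six}
 \E^i\Big|\frac1n\sum_{j<n}\varphi(x_{qj+l})-\ip{\cL^l\rho^i,\varphi}\Big|^6\le C_\varphi n^{-3}.
\end{equation}
Near a regular parameter, the constants are uniform and the masses are continuous.
\end{lemma}

\begin{proof}
Choose smooth functions $\varphi^i$ with $\rho^j(\varphi^i)=1_{i=j}$. Near a regular parameter they can be chosen continuously in a fixed finite-dimensional space.

Let $Y$ be a weight, and let $\mu$ be its past measure at a late time divisible by $q$. By \eqref{e:decay},
\[
 \E^i[Y]:=\lim_{n\to\infty}\E[Y\varphi^i(x_{qn})]
\]
exists and equals the coefficient of $\rho^i$ in $\cP\mu$. These functionals are positive, are bounded by $C\,\E|Y|$, and add up to $\E$. So they define the measures $\PP^i$.

For \eqref{e:factor}, we may assume that $q$ divides $a$ and $b$. By \eqref{e:decay},
\[
 \E[Y^-Y^+\varphi^i(x_{qn})]=\sum_j\E^j[Y^-]\,\bE^j[Y^+\varphi^i(x_{qn})]+O(\tau^{b-a}\|Y^-\|\|Y^+\|),
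\]
uniformly in large $n$. Under $\bE^j$, the law of $x_{qn_0}$ weighted by $Y^+$ is absolutely continuous with respect to $\rho^j$. Take $n_0$ beyond the times in $Y^+$ and apply Proposition~\ref{p:spec}(2). We get $\bE^j[Y^+\varphi^i(x_{qn})]\to1_{i=j}\bE^j[Y^+]$, which proves \eqref{e:factor}.

For \eqref{e:six}, expand the sixth power of the centered sum. Given six times, let $g$ be the largest distance from one of them to the set formed by the other five and $0$. Applying \eqref{e:factor} on both sides of that time bounds the term by $C\tau^g$. There are at most $Cn^3(g+1)^6$ terms with a given $g$. Summing over $g$ proves the claim.
\end{proof}

\begin{lemma}[cumulants]\label{l:cum}
Suppose that $\PP^i\ne0$, and take moments with respect to its normalization $\widehat\PP$. Call $s_n$, or any quasi-local $g_n$, a term at time $n$. Then the joint cumulant of at most eight terms, at most four of which are of the form $s_n$, is $O(\tau^\Delta)$. Here $\Delta$ is the diameter of their times. Moreover, for every term $g_n$,
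\[
 \widehat\E[g_n]=\bE^i[g_n]+O(\tau^{\partial(n)}),\qquad
 \Cov(\Phi_l,s_n)=c_{ln}+O(\tau^{|l-n|+\partial(l)}),
\]
where $c_{ln}=O(\tau^{|l-n|})$ is the covariance under $\bE^i$. Near a regular parameter with $\PP^i\ne0$, the bounds are uniform.
\end{lemma}

\begin{proof}
Let $g\ge\Delta/7$ be the largest gap between consecutive times. Truncate each quasi-local series at $k<g/3$. Since the scores are in $L^4$, this changes each moment by $O(\theta^{g/3})$.

After truncation, the products on either side of the gap are sums of weights of bounded norm. Apply \eqref{e:factor} to them, and apply it once more with $Y^-=1$. All joint moments are then within $O(\tau^{g/3})$ of those of two independent groups, whose joint cumulant is zero.

Next truncate at half the distance of the times from $\{0,N\}$, and use \eqref{e:factor} with $Y^-=1$. This compares the means. It also compares the covariances, with error $O(\tau^{\min(\partial(l),\partial(n))})$. Letting both ends recede gives $c_{ln}=O(\tau^{|l-n|})$, so the error is also $O(\tau^{|l-n|})$. The two bounds combine to give the stated one, after increasing $\tau$.
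\end{proof}

\section{Proof of the fast response formula}\label{s:proof}

\subsection{Physical measures}

Take a smooth probability density $h\in\cB$ which is positive on $U$. By \eqref{e:six} and the Borel--Cantelli lemma, the empirical measures converge $\PP^i$-almost surely to
\[
 \rho=\frac1q\sum_{l<q}\cL^l\rho^i .
\]
This measure is stationary. By Proposition~\ref{p:spec}(2), it is ergodic and its components are mixing for $\cL^q$.

Every element of $\cB$ is absolutely continuous with respect to $h$. So, if $\rho^i$ has coefficient zero in $\cP h$, it has coefficient zero throughout $\cP\cB$. By Proposition~\ref{p:spec}(1), each cycle therefore contains an index $i$ with $\PP^i\ne0$. This proves Theorem~\ref{t:main}(1).

\subsection{The derivative}

Keep this $h$. Fix a regular $\gamma_0$ and an index $i$ with $\PP^i\ne0$. All estimates in this subsection are uniform near $\gamma_0$.

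We isolate the component $i$ by a smooth function of the orbit. Choose a smooth $\varphi$, independent of $\gamma$, with $|\rho^j(\varphi)-1_{i=j}|\le1/8$ for all $j$. Choose a smooth $\zeta:\R\to[0,1]$ equal to $0$ below $1/3$ and to $1$ above $2/3$. Let $\zeta_N$ be the value of $\zeta$ at the mean of $\varphi(x_{qn})$ over $0\le qn<N$. By \eqref{e:six}, outside an event of $\PP^j$-measure $O(N^{-3})$ we have $\zeta_N=1_{i=j}$ and $D\zeta_N=0$.

Take $N=2l$. Apply \eqref{e:finite} to $\zeta_N$ and to $\zeta_N\Phi_l$. Since $\|\mathbf s\|_{L^2}\le CN$, the Cauchy--Schwarz inequality gives
\begin{align*}
 \delta\,\E[\zeta_N]&=\E^i[\mathbf s]+O(N^{-1/2}),\\
 \delta\,\E[\zeta_N\Phi_l]&=\E^i[\nabla\Phi(x_l)\cdot v_l+\Phi_l\,\mathbf s]+O(N^{-1/2}).
\end{align*}
The undifferentiated expectations are $\E^i[1]$ and $\E^i[\Phi_l]$, up to $O(N^{-3})$. The quotient rule gives
\[
 \delta\,\frac{\E[\zeta_N\Phi_l]}{\E[\zeta_N]}=\widehat\E[\nabla\Phi(x_l)\cdot v_l]+\Cov(\Phi_l,\mathbf s)+O(N^{-1/2}).
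\]
The covariance of $\Phi_l$ with $v_0\cdot\nabla\log h$ tends to zero. To see this, approximate $\nabla\log h$ in $L^2(h)$ by bounded Lipschitz functions and use Lemma~\ref{l:cum}.

Let $l\to\infty$ in the residue class of $l_0$ modulo $q$. The quotient tends to $\ip{\cL^{l_0}\rho^i,\Phi}$. Its derivative is continuous and, by Lemma~\ref{l:cum}, converges uniformly. So the limit is $C^1$, with derivative $\bE^i[\nabla\Phi(x_{l_0})\cdot v_{l_0}]+\sum_nc_{l_0n}$. Averaging over $l_0$, we obtain
\begin{equation}\label{e:deriv}
 \delta\rho(\Phi)=\rho(\nabla\Phi\cdot v_0)+\frac1q\sum_{l=0}^{q-1}\sum_{n\in\Z}c_{ln}.
\end{equation}

If $q\mid W$, then every shift of $\psi$ has mean zero under $\bE^i$. Hence
\[
 \rho(\psi s_0)=\frac1q\sum_{n=0}^{q-1}\ \sum_{n-W\le l<n+W}c_{ln}.
\]
Since $c_{l+q,n+q}=c_{ln}$, this converges to the last term of \eqref{e:deriv}. This proves Theorem~\ref{t:main}(2).

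We record one more consequence. The functions $N^{-1}\log\E[\zeta_N]$ tend to zero. Their derivatives equal $N^{-1}\widehat\E[\mathbf s]+o(1)$, and so converge uniformly to $\rho(s_0)$. Therefore
\begin{equation}\label{e:zero}
 \rho(s_0)=0 .
\end{equation}

\subsection{The sampling error}

Let $h\in\cB$ now be any probability density. It suffices to prove the bound under the normalization $\widehat\PP$ of each nonzero $\PP^i$.

By Lemma~\ref{l:cum}, a sum of centered terms at times $0,\dots,N-1$, with bounded coefficients, has second and fourth cumulants $O(N)$. So its $L^4$ norm is $O(\sqrt N)$. In particular, the first part of $FR_{N,W}$ equals $\rho(\nabla\Phi\cdot v_0)+O(N^{-1/2})$ in $L^4$.

For the second part, put $a_l=\Phi_l-\rho(\Phi)$ and write
\[
 \sum_n\psi_ns_n=\sum_{l,n<N}b_{ln}a_ls_n,\qquad b_{ln}=1_{l\in I_n}-|I_n|/N .
\]
Here $|b_{ln}|\le1$, and the row and column sums of $|b_{ln}|$ are at most $4W$. Split each factor into its mean and its fluctuation: $a_l=\bar a_l+\tilde a_l$ and $s_n=\bar s_n+\tilde s_n$.

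By Lemma~\ref{l:cum} and \eqref{e:zero}, each of $\bar a_n$ and $\bar s_n$ is a $q$-periodic sequence of mean zero plus $O(\tau^{\partial(n)})$. So their sums over intervals are bounded. It follows that $\sum_lb_{ln}\bar a_l$ and $\sum_nb_{ln}\bar s_n$ are bounded, and the two mixed sums are $O(\sqrt N)$ in $L^4$. Since $q\mid W$, we also have
\[
 \sum_lb_{ln}\bar a_l=O\big(\tau^{(\partial(n)-W)_+}+W/N\big),\qquad\text{hence}\qquad\sum_{l,n}b_{ln}\bar a_l\bar s_n=O(W).
\]

It remains to treat $Q=\sum b_{ln}\tilde a_l\tilde s_n$. By Lemma~\ref{l:cum}, $\widehat\E[Q]/N$ equals the last term of \eqref{e:deriv}, up to $O(\tau^W+W/N)$. We claim that the $k$-th cumulant of $Q$ is $O(NW^{k-1})$ for $k=2,4$.

We use the Leonov--Shiryaev formula \cite[Theorem 2.3.2]{Br}. It expresses the joint cumulant of $k$ products $\tilde a_l\tilde s_n$ as a sum over partitions of the $2k$ factors. Each partition contributes the product of the cumulants of its blocks. Only those partitions occur for which the graph with the blocks as vertices and the $k$ pairs as edges is connected.

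The factors are centered, so we may discard partitions with a singleton. Then there are at most $k$ blocks. Choose a spanning tree, which has at most $k-1$ edges, and bound $|b_{ln}|$ by $1$ on the other edges. Now sum over the times, starting from the leaves. A block with one time fixed contributes $O(1)$, by Lemma~\ref{l:cum}. Each tree edge contributes at most $4W$. The last free time contributes $N$. This proves the claim.

Hence $\widehat\E|Q-\widehat\E Q|^4\le C(NW^3+N^2W^2)\le CN^2W^2$. Altogether, under $\widehat\PP$, the error $FR_{N,W}-\delta\rho(\Phi)$ is a deterministic $O(\tau^W)$ plus a random variable with fourth moment $O(W^2/N^2)$. This gives the $L^4$ bound. Almost sure convergence follows from the Borel--Cantelli lemma, taking $h>0$ on $U$. The proof of Theorem~\ref{t:main} is complete. \qed

\section{Fast response algorithm}\label{s:alg}

\subsection{The number of tangent solutions}

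With dense matrices, one step of \eqref{e:fwd}--\eqref{e:div} costs $O((M+m)^3)$ operations. The following factored form needs fewer tangent solutions when many directions contract. Fix a threshold $\eps\ge0$, and start from $\tilde e_0=I$.
\begin{enumerate}
\item[i.] Given a matrix $\tilde e_n$ with $k_n$ columns, put $E_n=\diag(\tilde e_n,I_m)$. Take the singular value decomposition of $J_nE_n$, and keep only the $k_{n+1}$ singular values larger than $\eps$. Call the result $e_{n+1}=O_1\Lambda O_2^T$. Put
\[
 \tilde e_{n+1}=O_1\Lambda(I+\Lambda^2)^{-1/2},\quad T_{n+1}=(I+\Lambda^2)^{-1/2}O_2^T,\quad R_n=I-\tilde e_{n+1}\tilde e_{n+1}^T .
\]
\item[ii.] Compute $\eta_n$, $\lambda_n$ and $V_n$ as in Section~\ref{s:main}.
\item[iii.] Let $g'_{n+1}$ denote the first $k_{n+1}$ columns of $g_{n+1}$. From $g_N=0$, solve backward
\[
 g_n=(\tilde e_{n+1}+R_nA_{n+1}^Tg'_{n+1})\,T_{n+1}.
\]
\item[iv.] Put $\dv_n=-\Tr(g_n^T\dot J_nE_n)-\Tr\big((I-e_{n+1}^Tg_n)E_n^TH_nE_n\big)$, and form $FR_{N,W}$.
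\end{enumerate}
Step $n$ applies the first and second derivatives of $f$ to $O(k_n+m+1)$ vectors.

\begin{proposition}[factored form]\label{p:rank}
For $\eps=0$, this procedure computes \eqref{e:div} exactly. For small $\eps>0$, it changes $V_n$ and $\dv_n$ by $O(\eps)$, uniformly in $n$ and $N$. Moreover,
\[
 k_{n+l}\le\#\{\text{singular values of }A_{n+l-1}\cdots A_n\text{ larger than }\eps\}+\sum_{j=n}^{n+l-1}\rank B_j .
\]
\end{proposition}

\begin{remark*}
So $k_n$ is at most the number of directions that have not contracted, plus the number of directions in which the noise has recently acted.
\end{remark*}

\begin{proof}
We have $\Sigma_n=E_nE_n^T$, $R_n=(I+e_{n+1}e_{n+1}^T)^{-1}$ and $R_ne_{n+1}=\tilde e_{n+1}T_{n+1}$. For $\eps=0$, multiplying the recursion for $G_n$ by $e_{n+1}=J_nE_n$ shows that $g_n=G_nJ_nE_n$. Then step iv is \eqref{e:div}.

For $\eps>0$, the $R_n$ come from exact elimination for a matrix $\tilde S$ that differs from $S$ by a block diagonal matrix of norm at most $\eps^2$. For small $\eps$, the series \eqref{e:neumann} applies to $\tilde S$ as well. So $V_n$ and $G_n$ change by $O(\eps^2)$. So does $R_n$, since it is the last diagonal block of the inverse of the compression to $[0,n]$.

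The matrices $G_nJ_nE_n$ satisfy step iii up to $O(\eps)$. Since $\|T_n\|\le1$, these errors are propagated by the products
\[
 R_nA_{n+1}^T\cdots R_{l-1}A_l^T=(\tilde S^{-1})_{nl}G_l^{-1},
\]
where we used \eqref{e:blocks}. These decay exponentially in $l-n$. Hence $g_n=G_nJ_nE_n+O(\eps)$.

Finally, $e_{n+1}e_{n+1}^T\le A_n\tilde e_n\tilde e_n^TA_n^T+B_nB_n^T$, and $\tilde e_{n+1}\tilde e_{n+1}^T$ is bounded above by both $I$ and $e_{n+1}e_{n+1}^T$. Iterating and applying the min-max principle gives the bound on $k_{n+l}$.
\end{proof}

\subsection{Hyperbolic attractors}\label{s:hyp}

For a system on a manifold, embed the manifold in some $\R^M$, and precompose $f$ and $\Phi$ with the projection of a tubular neighborhood. This is allowed because we do not assume invertibility. Every solution of \eqref{e:H} is tangent to the manifold, so (H) is unchanged. Lebesgue measure on the tube projects to a measure equivalent to the volume.

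Now take the setting of \cite{Ni}. So $m=0$, and $U$ is a trapping neighborhood of a mixing Axiom A attractor of a diffeomorphism. Bi-infinite orbits lie in the attractor, where hyperbolicity excludes nonzero bounded adjoint solutions. The half-line condition follows from invertibility on the manifold. So (H) holds. Absolutely continuous measures converge to the SRB measure \cite{Ru76}, so $d=q=1$.

On a bi-infinite orbit, $L$ is invertible and $L^*S^{-1}=L^{-1}$. So $v$ is the shadowing vector, and the second trace in \eqref{e:div2} vanishes. With $P^u$ the projection onto the unstable subspace along the stable one,
\[
 s_n=-\Tr(A_n^{-1}P^u\dot J_n).
\]
The first term of \eqref{e:main} is the shadowing contribution $S.C.$ of \cite{Ni}, and the remaining term is therefore $-U.C.$ The next result shows that $u$ tangent solutions still suffice, and that extra ones do no harm.

\begin{proposition}[any number $k\ge u$ of tangent solutions]\label{p:frame}
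In this setting, let $u\le k\le M$. Run the factored form with $\eps=0$, starting from an $M\times k$ matrix $\tilde e_0$ with orthonormal columns. Then $k_n\le k$ for all $n$. For Lebesgue almost every $x_0\in U$ and almost every $\tilde e_0$, we have $FR_{N,W_N}\to\delta\rho(\Phi)$, with $W_N$ as in Theorem~\ref{t:main}.
\end{proposition}

\begin{remark*}
For the recursion of \cite{Ni}, convergence from the basin with random initial vectors, the effect of taking $k>u$, and the size of the error are left open or treated formally there. Proposition~\ref{p:frame} and Theorem~\ref{t:main} settle these questions for our recursion, which uses adjoint solutions as well as tangent ones.
\end{remark*}

\begin{proof}
The bound on $k_n$ is clear. The new start is $R_{-1}=I-\tilde e_0\tilde e_0^T$. It amounts to elimination for the matrix $S'$ obtained from $S$ by subtracting $Z=A_0R_{-1}A_0^T$ from the block $(0,0)$. On $\ell^2(\N)$,
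\[
 \ip{S'\xi,\xi}=|\tilde e_0^TA_0^T\xi_0|^2+\sum_{n\ge1}|\xi_{n-1}-A_n^T\xi_n|^2 .
\]
The last sum vanishes only on square-summable adjoint solutions. These annihilate the stable subspace, so they form a space of dimension at most $u$. On this space the map $\xi\mapsto A_0^T\xi_0$ is injective, because $S$ is injective. Hence $S'$ is injective for almost every $\tilde e_0$.

Now $S'$ is a nonnegative, finite rank perturbation of an invertible operator. So it is bounded below by a positive constant, and so are all its compressions. For every $N$, the resolvent identity gives
\[
 (S'^{-1}-S^{-1})_{nl}=(S^{-1})_{n0}\big(Z+Z(S'^{-1})_{00}Z\big)(S^{-1})_{0l}=O(\theta^{n+l}).
\]
The constant depends on $x_0$ and $\tilde e_0$, but not on $N$. For $n\ge1$, the block identities in the proof of Lemma~\ref{l:fast} hold with $S'^{-1}$ in place of $S^{-1}$. So $v_n$ and $\dv_n$ change by $O(\theta^n)$, and the estimator changes by $O(W_N/N)$, which tends to zero.
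\end{proof}

\section{Examples and discussions}\label{s:ex}

In the first two examples, all functions are smooth, $\sigma\ge0$ is a noise amplitude, and $U$ is any region satisfying (A3). Note that the derivative of $\sigma$ vanishes wherever $\sigma$ does.

\subsection{Noise only where hyperbolicity fails}

Let $f(x,\omega)=g(x)+\sigma(x)\omega$, with $m=M$. Suppose that $Dg$ is invertible on $\{\sigma=0\}\cap\overline U$, and that the bi-infinite orbits of $g$ staying in this set are hyperbolic. Then (H) holds.

Indeed, every $J_n$ is onto, so a nonzero solution of \eqref{e:H} never vanishes. Hence its orbit is bi-infinite and stays in $\{\sigma=0\}$. There $A_n=Dg(x_n)$, and hyperbolicity makes the solution unbounded.

This is the situation of the triad program. Nothing is assumed about $g$ where $\sigma>0$, and the amplitude may be arbitrarily small.

\subsection{H\'enon maps, standard maps and coupled lattices}

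The noise need not have full rank anywhere. Consider finitely many sites $j$, with values in $\R$ or in a circle, and
\[
 x_{n+1}^j=g(x_n^j)+c^j(x_n)+b\,x_{n-1}^j+\sigma(x_n^j)\,\omega_n^j .
\]
The state is $(x_n,x_{n-1})$. Put $\Lambda=1+|b|+\sup_{x,j}\sum_i|\partial_jc^i(x)|$. If $\sigma>0$ wherever $|g'|\le\Lambda$, then (H) holds.

To see this, let $\xi_n$ be the first block of a bounded solution of \eqref{e:H}. The second block is $b\xi_{n+1}$. If $\xi_n^j\ne0$, then $\sigma$ and $\sigma'$ vanish at $x_n^j$, and
\[
 g'(x_n^j)\,\xi_n^j=\xi_{n-1}^j-b\,\xi_{n+1}^j-\sum_i\partial_jc^i(x_n)\,\xi_n^i .
\]
By compactness, $|g'(x_n^j)|\ge\Lambda'$ for some $\Lambda'>\Lambda$. So $\sup|\xi_n^j|\le(\Lambda/\Lambda')\sup|\xi_n^j|$, and $\xi=0$.

For the H\'enon map, $g(x)=1-ax^2$, it is enough to have scalar noise in the strip $|2ax|\le1+|b|$. For the standard map, $g(x)=2x+k\sin x$ and $b=-1$, it is enough to have scalar noise where $|2+k\cos x|\le2$. The noiseless maps may have sinks, homoclinic tangencies or elliptic islands. In a lattice, a site receives noise only while it is in its own critical region.

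\subsection{The exceptional parameters cannot be reduced}

Let $Z$ be any closed nowhere dense set of parameters. Choose a smooth function $0\le b(\gamma)\le1$ vanishing exactly on $Z$. Let $m=M=1$ and $\Omega=[-1,1]$, with $p>0$ on $(-1,1)$. Take a smooth bounded nondecreasing $g$ with
\[
 g(0)=-1,\qquad g(x)\ge x-1\ \text{ for }x\le8,\qquad g=10\ \text{ on }[8,\infty).
\]
Then $f_\gamma(x,\omega)=g(x)+b(\gamma)+\omega$ satisfies (A3) on a large interval, and it satisfies (H) because $B_n=1$.

If $\gamma\notin Z$, then below $8$ each step increases $x$ by at least $b(\gamma)/2$, with probability bounded below. So almost every orbit enters $[8,\infty)$ and stays there, and $d=1$. If $\gamma\in Z$, then $(-\infty,0]$ is invariant. It carries another physical measure, which has no continuation to nearby parameters outside $Z$. So the set of non-regular parameters is exactly $Z$, and Theorem~\ref{t:main}(2) fails at each of them.

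\subsection{What is not covered}

The theorem differentiates the system with its noise included. If the noiseless map is not hyperbolic, the constants can deteriorate as the amplitude tends to zero, and we claim nothing about that limit. We also do not treat unbounded noise or continuous time, and we do not prove that the cost of the algorithm is minimal.

\end{document}
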